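# Minimal models of elliptic fibrations by choosing the base first

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grassi and Wen on birational models of elliptic fibrations in arbitrary dimension. A discrepancy inequality decides exactly which models of the base carry a terminal total space that satisfies Kodaira's formula and has no exceptional divisors. One extraction of divisors produces such a base. The canonical bundle formula, minimality and equidimensionality in codimension two then come from a single construction. We also recover the comparison of Fujita–Zariski decompositions.

## 1. Introduction

Varieties are complex, normal and projective. We follow [KM] for singularities and for discrepancies $a(E;V,\Delta)$. An *elliptic fibration* is a surjective morphism $f$ whose general fibre is a smooth connected curve of genus one. No section is assumed. A prime divisor is *$f$-exceptional* if its image has codimension at least two.

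Throughout, $\pi\colon X\to B$ is an elliptic fibration between smooth varieties, $n=\dim X\ge2$, and:

- **(S1)** $\pi$ is smooth over the complement of a simple normal crossing divisor.
- **(S2)** A birational morphism $X\to X_0$ to a smooth variety contracts every $\pi$-exceptional divisor.

This covers the setting of [GW], to which every elliptic fibration can be brought birationally. There one starts from a fibration $X_0\to B_0$ between smooth varieties, takes a flattening $X_1\to B_1$, and resolves to obtain (S1). The map $X\to X_0$ factors through $X_1\times_{B_1}B$, whose fibres over $B$ are curves, and this gives (S2).

A *base* is a variety $T$ with function field $\mathbb C(B)$. A *model* is an elliptic fibration $W\to T$ birationally equivalent to $\pi$. We identify prime divisors with their valuations.

Let $j\in\mathbb C(B)$ be the $j$-invariant, and fix a general $c\in\mathbb C$. For a prime divisor $P$ on any base, put
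$$\lambda(P)=\tau(P)+\tfrac1{12}\max\{0,\operatorname{ord}_P(j-c)\}\ \ge 0,$$
where $\tau(P)$ is given by the Kodaira type over the generic point of $P$:

| type | ${}_mI_b$ | $I_b^*$ | $II$ | $III$ | $IV$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|---|
| $\tau$ | $1-1/m$ | $1/2$ | $1/6$ | $1/4$ | $1/3$ | $2/3$ | $3/4$ | $5/6$ |

The *discriminant* on a base $T$ is $\Lambda_T=\sum_{P\subset T}\lambda(P)P$. We write $\Lambda=\Lambda_B$.

Call a model $\bar\pi\colon\bar X\to\bar B$ *adapted* if:

- (a) $\bar X$ is $\mathbb Q$-factorial and terminal;
- (b) $\bar B$ is $\mathbb Q$-factorial and $(\bar B,\Lambda_{\bar B})$ is klt;
- (c) $K_{\bar X}\sim_{\mathbb Q}\bar\pi^*(K_{\bar B}+\Lambda_{\bar B})$;
- (d) $\bar\pi$ has no exceptional divisors, and it is equidimensional over an open set whose complement has codimension at least $3$.

**Theorem A** (Grassi–Wen).

1. *$\kappa(X)=\kappa(B,K_B+\Lambda)$.*
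2. *An adapted model exists. If $K_B+\Lambda$ is not pseudo-effective, then $X$ is birational to a Mori fibre space.*
3. *Suppose that $K_B+\Lambda$ is pseudo-effective, as it is when $\kappa(X)\ge0$. Suppose that klt flips terminate in dimension $n-1$, or merely that $(B,\Lambda)$ has a minimal model. Then there is an adapted model with $K_{\bar X}$ nef.*

Part (4) of the main theorem of [GW] is property (d).

The introduction of [GW] describes the conditions "$K_B+\Lambda$ is pseudo-effective" and "$\kappa(X)\ge0$" as equivalent. We prove (3) under either one. The equivalence itself is the non-vanishing conjecture for $(B,\Lambda)$, which is proved neither there nor here; see Remark 7.

### Previous proofs

The case $n=2$ is due to Kodaira, and the case $n=3$ to Fujita [Fuj] and Grassi [Gr1, Gr2]. The proof in [GW] has three stages.

1. It takes a relative good minimal model, using finite generation and the theorem of Lai and Hacon–Xu [Lai], [HX, Theorem 2.12]. It applies Nakayama's theorem that the base is klt [Na1]. It then lifts each step of the minimal model program (MMP) of the base.
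2. It proves (3) again, through Fujita–Zariski decompositions, to obtain a $\mathbb Q$-factorial base.
3. It obtains (d) by induction on the relative Picard number. Each round runs a sequence of flops and changes the base by the semi-ampleness theorem [Na2, Theorem A.4].

Some shortcuts are available. Birkar's MMP for very exceptional divisors [Bir, Theorem 1.8] can replace [HX] in the second stage. Filipazzi [Fil, Proposition 2.9] passes to a small $\mathbb Q$-factorialization of the base. Kollár [Kol, §1] removes exceptional divisors by contracting them, but this leaves klt rather than terminal singularities. The shortest complete proof that I can assemble from these sources still needs the whole third stage.

### What is new

We identify the final base before modifying the total space.

**Theorem B.** *Let $T$ be a base with $K_T+\Lambda_T$ $\mathbb Q$-Cartier. The following are equivalent.*

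- (i) *$a(P;T,\Lambda_T)+\lambda(P)>0$ for every divisor $P$ exceptional over $T$.*
- (ii) *There is a model $f\colon W\to T$ without exceptional divisors such that $W$ is $\mathbb Q$-factorial and terminal and $K_W\sim_{\mathbb Q}f^*(K_T+\Lambda_T)$.*

Over such a base, the contractions that produce (c) also remove every exceptional divisor, so the three stages become one. We use no relative abundance, no finite generation outside general type, no lifting of flips, no induction by flops and no Zariski decomposition. Nor do we quote Birkar's theorem or Nakayama's klt theorem.

To my knowledge, Theorem B and this route to Theorem A are new. The ingredients have the following sources.

- Condition (i) is the *b-terminal* condition of Chan et al. [C+], developed for Brauer classes. Proposition 3 is their existence theorem for b-terminal models, reproved in our setting.
- The numbers $d(P)$ below are the usual coefficients in the canonical bundle formula [Fuj, FM], and the use of (S2) goes back to [Fuj].
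- Lemma 4 and its use to contract divisors follow ideas of Fujita, Shokurov and Lai; see [Lai] and [Bir, §3].

## 2. Results used

We use resolution of singularities, Bertini's theorems, the Hodge index theorem and Zariski's lemma on fibred surfaces. We also use the negativity lemma [KM, Lemma 3.39]: if $\mu$ is a birational morphism, $-G$ is $\mu$-nef and $\mu_*G\ge0$, then $G\ge0$. Beyond these, Theorems A and B need only the following four statements.

**(K) Kodaira's formula in codimension one** [Fuj, 2.14–2.15], [Na1, Theorem 0.2]. For any elliptic fibration $\pi\colon X\to B$ of smooth varieties satisfying (S1), the map $j\colon B\to\mathbb P^1$ is a morphism and
$$K_X\sim_{\mathbb Q}\pi^*(K_B+\Lambda_B)+R.$$
Here $R$ is vertical, and for each prime divisor $P\subset B$, the smallest coefficient in $R$ of a prime divisor dominating $P$ is $0$.

The class of $\Lambda_B$ does not depend on $c$. Since $c$ is general, $\Lambda$ has simple normal crossing support and coefficients less than $1$. Thus $(B,\Lambda)$ is klt.

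A *minimal model* of a klt pair $(V,\Delta)$ over $T$ is a birational contraction $\phi\colon V\dashrightarrow V'$ over $T$ with the following properties. The variety $V'$ is $\mathbb Q$-factorial, $K_{V'}+\phi_*\Delta$ is nef over $T$, and on a common resolution with maps $p,q$ to $V,V'$,
$$p^*(K_V+\Delta)=q^*(K_{V'}+\phi_*\Delta)+G.\tag{1}$$
Here $G\ge0$ is $q$-exceptional and contains the strict transform of every divisor contracted by $\phi$.

**(M1)** [BCHM, Theorem 1.2]. A klt pair $(V,\Delta)$ with $K_V+\Delta$ big over $T$ has a minimal model over $T$.

**(M2)** [KM, Proposition 2.36], [BCHM, Corollary 1.4.3]. A klt pair $(V,\Delta)$ has finitely many exceptional divisors of discrepancy at most $0$. Any subset of them is the set of exceptional divisors of a birational morphism $V'\to V$ with $V'$ $\mathbb Q$-factorial.

**(M3)** [BCHM, Corollary 1.3.3]. If $(V,\Delta)$ is $\mathbb Q$-factorial and klt, and $K_V+\Delta$ is not pseudo-effective, then some $(K_V+\Delta)$-MMP ends with a Mori fibre space.

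## 3. Choosing the base

The generic fibre has trivial canonical bundle. We can therefore fix a rational $n$-form $\omega$ with no horizontal zeros or poles. On every variety $W$ birational to $X$, we take $K_W=\operatorname{div}\omega$. For an $\mathbb R$-Cartier divisor $L$, we write $\operatorname{ord}_EL$ for the coefficient of $E$ in a pull-back of $L$.

Let $E$ be a vertical prime divisor on some model. The restriction of $\operatorname{ord}_E$ to $\mathbb C(B)$ is a nontrivial discrete valuation. Its residue field has transcendence degree at least $n-2$, since $\mathbb C(X)/\mathbb C(B)$ has transcendence degree one. By [KM, Lemma 2.45], the restriction equals $m_E\operatorname{ord}_P$ for an integer $m_E>0$ and a prime divisor $P$ on some base. We say that $E$ *lies over* $P$. Define
$$d(P)=\inf_{E\text{ over }P}\frac{\operatorname{ord}_E\omega}{m_E},\qquad D_T=\sum_{P\subset T}d(P)\,P .$$

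**Lemma 1.** *If $f\colon W\to T$ is a model with $W$ terminal, and $P$ is a prime divisor on $T$, then the infimum $d(P)$ is attained by a divisor on $W$.*

*Proof.* Let $t$ be the minimum over the divisors on $W$ that dominate $P$. Then $K_W\ge t f^*P$ over a smooth neighbourhood of the generic point of $P$. Since $W$ is terminal, every $E$ over $P$ satisfies $\operatorname{ord}_E\omega\ge\operatorname{ord}_EK_W\ge t\,m_E$. ∎

In particular, $D_T$ is a $\mathbb Q$-divisor.

**Lemma 2.** *For every base $T$, we have $D_T\sim_{\mathbb Q}K_T+\Lambda_T$. If this divisor is $\mathbb Q$-Cartier, then for every $P$,*
$$b(P,T):=d(P)-\operatorname{ord}_PD_T=a(P;T,\Lambda_T)+\lambda(P).\tag{2}$$

*Proof.* Define the canonical divisors of all bases by one rational form $\eta$. Let $X'\to B'$ be a model with $X'$ and $B'$ smooth, satisfying (S1), and such that $B'\to B$ is a morphism.

A rational function with vertical divisor comes from the base. So (K) gives an equality $K_{X'}=\pi'^*L+R$ with $L\sim_{\mathbb Q}K_{B'}+\Lambda_{B'}$. By Lemma 1 and the property of $R$, we have $L=D_{B'}$.

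Thus $D_{B'}-K_{B'}-\Lambda_{B'}$ is $\mathbb Q$-principal. It is therefore the pull-back of its push-forward $D_B-K_B-\Lambda$, which we write as $\frac1r\operatorname{div}h$. Every $P$ appears on some such $B'$, so
$$d(P)=\operatorname{ord}_P\eta+\lambda(P)+\tfrac1r\operatorname{ord}_Ph\qquad\text{for all }P.$$
Both claims follow, because $a(P;T,\Lambda_T)=\operatorname{ord}_P\eta-\operatorname{ord}_P(K_T+\Lambda_T)$. ∎

Note that $b(P,T)=0$ for $P\subset T$. Call $T$ *b-terminal* if $D_T$ is $\mathbb Q$-Cartier and $b(P,T)>0$ for all $P$ exceptional over $T$. This is condition (i) of Theorem B.

**Proposition 3.** *Let $B'$ be a base with $(B',\Lambda_{B'})$ klt. There is a birational morphism $g\colon T\to B'$ such that $T$ is $\mathbb Q$-factorial and b-terminal and $(T,\Lambda_T)$ is klt. If $b(P,B')\ge0$ for all $P$, then $D_T=g^*D_{B'}$.*

*Proof.* Let $\mathcal S$ be the set of $P$ exceptional over $B'$ with $b(P,B')\le0$. Since $\lambda\ge0$, formula (2) shows that these have discrepancy at most $0$. By (M2), there is $g\colon T\to B'$ extracting exactly $\mathcal S$, with $T$ $\mathbb Q$-factorial. Then
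$$D_T-g^*D_{B'}=K_T+\Lambda_T-g^*(K_{B'}+\Lambda_{B'})=\sum_{P\in\mathcal S}b(P,B')\,P\le0 .$$
So discrepancies do not decrease, and $(T,\Lambda_T)$ is klt. If $P$ is exceptional over $T$, then $P\notin\mathcal S$, and hence $b(P,T)\ge b(P,B')>0$. The last claim follows from the displayed formula. ∎

## 4. The total space

Let $f\colon W\to T$ be a model. A vertical divisor $F$ is *very exceptional* if every prime divisor of $T$ is dominated by a prime divisor not contained in $\operatorname{Supp}F$.

**Lemma 4.** *Let $F\ne0$ be effective, $\mathbb R$-Cartier and very exceptional. Let $A$ be very ample on $W$, and let $H$ be the pull-back of a very ample divisor on $T$. Put*
$$k=\dim f(\operatorname{Supp}F),\qquad\Theta=H^k\cdot A^{n-2-k}.$$
*Then $F\cdot Q\cdot\Theta<0$ for some component $Q$ of $F$. The $1$-cycle $Q\cdot\Theta$ is effective and contracted by $f$.*

*Proof.* The last claim holds because $\dim f(Q)\le k$. For the first, it suffices to show $F^2\cdot\Theta<0$. Cutting by general members represents $\Theta$ by a normal irreducible surface $S$. The divisor $F|_S$ is effective, nonzero and contracted by $f$. We compute on a resolution of $S$.

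If $k\le n-3$, then $(H|_S)^2>0$ and $H|_S\cdot F|_S=0$. The Hodge index theorem gives $(F|_S)^2<0$.

If $k=n-2$, then $S$ is fibred over a general curve in $T$. This curve meets $f(\operatorname{Supp}F)$ only at general points of divisors. Hence $\operatorname{Supp}F|_S$ contains no whole fibre, and Zariski's lemma gives $(F|_S)^2<0$. ∎

**Proof of Theorem B.** (i) ⇒ (ii). Consider the models $f\colon W\to T$ with $W$ $\mathbb Q$-factorial and terminal. They exist by resolution of singularities. For each of them, put
$$F_W=K_W-f^*D_T .$$
This divisor is vertical. If $E\subset W$ lies over $P$, its coefficient in $F_W$ is
$$\operatorname{ord}_E\omega-m_E\operatorname{ord}_PD_T\ \ge\ m_E\,b(P,T).$$
Also, $E$ is $f$-exceptional exactly when $P$ is exceptional over $T$. So by (i), **$F_W$ is effective and contains every $f$-exceptional divisor.** By Lemma 1, it is very exceptional.

It therefore suffices to find $W$ with $F_W=0$. Choose $W$ so that $F_W$ has as few components as possible, and suppose that $F_W\neq0$.

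Let $A$ be a general very ample prime divisor on $W$, and take $Q$ and $\Theta$ from Lemma 4. Then $K_W\cdot Q\cdot\Theta=F_W\cdot Q\cdot\Theta<0$. Fix a rational $\varepsilon\in(0,1)$ with
$$(K_W+\varepsilon A)\cdot Q\cdot\Theta<0.\tag{3}$$
The pair $(W,\varepsilon A)$ is terminal: on a fixed resolution of $W$, the general divisor $A$ pulls back to a smooth divisor with no exceptional component. Moreover, $K_W+\varepsilon A$ has positive degree on the generic fibre, so it is big over $T$. Let $\phi\colon W\dashrightarrow W'$ be a minimal model of this pair over $T$, given by (M1), with $p,q,G$ as in (1).

*The map $\phi$ contracts $Q$.* Let $\tilde Q$ be the strict transform of $Q$, and put $\gamma=\tilde Q\cdot p^*\Theta$. This is an effective $1$-cycle contracted over $T$. If $Q$ were not contracted, $\tilde Q$ would not be a component of $G$, so $G\cdot\gamma\ge0$. Both terms on the right of (1) would then be nonnegative on $\gamma$, contradicting (3).

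*The variety $W'$ is terminal.* For $E$ exceptional over $W'$, we have
$$a(E;W',0)\ge a(E;W',\varepsilon\phi_*A)\ge a(E;W,\varepsilon A).$$
If $E$ is exceptional over $W$, the last number is positive. Otherwise $E$ is contracted by $\phi$, and the second inequality is strict. In that case the last number is $0$, because $E\neq A$: the divisor $A$ is horizontal, and $\phi$ is an isomorphism on the generic fibre.

So $W'\to T$ is one of our models, and $F_{W'}=\phi_*F_W$ has fewer components than $F_W$. This is a contradiction.

(ii) ⇒ (i). This direction is not needed for Theorem A. Since there are no exceptional divisors, $K_W-f^*D_T$ is effective. It is also $\mathbb Q$-linearly trivial, hence zero. Let $P$ be exceptional over $T$. By Lemma 1, applied on another model, some $E$ attains $d(P)$. This $E$ is exceptional over $W$, so $m_E\,b(P,T)=a(E;W,0)>0$. ∎

**Corollary 5.** *If $T$ is $\mathbb Q$-factorial and b-terminal, and $(T,\Lambda_T)$ is klt, then $T$ is the base of an adapted model.*

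*Proof.* Take $f\colon W\to T$ from Theorem B. Only equidimensionality remains to be checked. Let $Z\subsetneq W$ be the closed union of the fibre components of dimension at least $2$. A divisor in $Z$ would have image of dimension at most $n-3$, so it would be $f$-exceptional. Hence $\dim Z\le n-2$, and $\dim f(Z)\le n-4=\dim T-3$. ∎

## 5. Proof of Theorem A

So far we have not used (S2). We need it in the following form: every vertical prime divisor of $X_0$ lies over a prime divisor on $B$.

**Lemma 6.** *Let $N$ be a nef $\mathbb R$-Cartier divisor on a base $T$, with $\operatorname{ord}_PN\le d(P)$ for all $P\subset B$. Let $f\colon W\to T$ be a model such that $\mu\colon W\to X_0$ is a morphism. Then $f^*N\le\mu^*K_{X_0}$. Consequently, $\operatorname{ord}_PN\le d(P)$ for all $P$.*

*Proof.* Put $G=\mu^*K_{X_0}-f^*N$. Then $-G$ is $\mu$-nef, and $\mu_*G\ge0$ by (S2) and the hypothesis. The negativity lemma gives $G\ge0$. Since $X_0$ is smooth, any $E$ over any $P$ satisfies
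$$m_E\operatorname{ord}_PN\le\operatorname{ord}_EK_{X_0}\le\operatorname{ord}_E\omega .\qquad∎$$

**Part (1).** Let $u\,\omega^m$ be a nonzero regular $m$-canonical form on $X$. Then $u$ has no poles on the generic fibre, so $u\in\mathbb C(B)$. Lemma 1 gives $\operatorname{div}u+mD_B\ge0$.

Conversely, by (S2), this inequality makes $u\,\omega^m$ regular along every divisor of $X_0$. It is then regular on $X_0$, and hence on $X$. So
$$H^0(X,mK_X)=H^0(B,\lfloor mD_B\rfloor)\qquad\text{for all }m\ge0,$$
and Lemma 2 finishes the proof.

**Part (2).** Apply Proposition 3 to $B$ to obtain $g\colon T\to B$. Corollary 5 gives an adapted model $f\colon W\to T$.

If $D_B=g_*D_T$ is not pseudo-effective, then neither is $D_T$. Since $f$ is surjective, neither is $K_W\sim_{\mathbb Q}f^*D_T$. By (M3), $W$ is birational to a Mori fibre space.

**Part (3).** Let $B\dashrightarrow B'$ be a minimal model of $(B,\Lambda)$. It extracts no divisors, so its boundary is $\Lambda_{B'}$. Thus $(B',\Lambda_{B'})$ is klt and $D_{B'}$ is nef.

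Discrepancies do not decrease from $B$ to $B'$. So formula (2) gives $b(P,B')\ge b(P,B)=0$ for all $P\subset B$. Lemma 6, with $N=D_{B'}$, now gives $b(P,B')\ge0$ for all $P$.

Proposition 3 therefore yields $g\colon T\to B'$ with $D_T=g^*D_{B'}$ nef. The adapted model over $T$ given by Corollary 5 has nef canonical divisor. ∎

## 6. Fujita–Zariski decompositions

The same lemmas give the second theorem of [GW].

For a $\mathbb Q$-Cartier divisor $L$ on $V$, consider all birational morphisms $\rho\colon V'\to V$. Let $\mathcal N(L)$ be the ordered set of nef $\mathbb R$-Cartier divisors $N\le\rho^*L$, where a divisor is identified with its pull-backs. By definition, $L$ *birationally admits a Fujita–Zariski decomposition* if $\mathcal N(L)$ has a greatest element, called the *positive part*. This property depends only on the $\mathbb Q$-linear equivalence class of $L$. The argument below works equally with rational coefficients.

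**Theorem C.** *Pull-back is an isomorphism of ordered sets $\mathcal N(D_B)\to\mathcal N(K_X)$. Hence $K_X$ birationally admits a Fujita–Zariski decomposition if and only if $K_B+\Lambda$ does. If $B'$ is a minimal model of $(B,\Lambda)$, both do, and the positive part of $K_X$ is the pull-back of $D_{B'}\sim_{\mathbb Q}K_{B'}+\Lambda_{B'}$.*

*Proof.* The map is well defined by Lemma 6, since $K_X$ is at least the pull-back of $K_{X_0}$. It preserves and reflects the order.

To prove surjectivity, let $M\in\mathcal N(K_X)$. Apply Hironaka's flattening theorem, resolve the base and normalize. We may then assume that $M$ lives on an equidimensional model $f\colon W\to T$, with $T$ smooth and with a birational morphism $g\colon T\to B$.

The horizontal coefficients of $M$ are at most $0$, and its degree on a general fibre is at least $0$. So $M$ is vertical. Let $N$ be the largest $\mathbb R$-divisor on $T$ with $f^*N\le M$. Then $M-f^*N$ is effective, very exceptional and $f$-nef, so it vanishes by Lemma 4. Thus $M=f^*N$, and $N$ is nef.

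For $P\subset B$, choose $E\subset X$ attaining $d(P)$. Then $\operatorname{ord}_PN=\operatorname{ord}_EM/m_E\le d(P)$. So $g_*N\le D_B$, and the negativity lemma gives $N\le g^*D_B$. This proves surjectivity.

Finally, $D_{B'}\in\mathcal N(D_B)$ by formula (1). Every prime divisor $P\subset B'$ is also a divisor on $B$. So any $N\in\mathcal N(D_B)$ satisfies $\operatorname{ord}_PN\le d(P)$ for all such $P$. The negativity lemma over $B'$ shows that $N$ is at most the pull-back of $D_{B'}$. ∎

## 7. Remarks on the hypotheses

**Remark 7 (non-vanishing).** By Theorem A(1), the implication "$K_B+\Lambda$ pseudo-effective ⇒ $\kappa(X)\ge0$" is exactly non-vanishing for $(B,\Lambda)$. When $X$ is the product of $B$ with an elliptic curve, it is non-vanishing for an arbitrary smooth $(n-1)$-fold. It is classical for $n\le4$.

The 2026 preprints [OAI] announce the following, as quoted in [HL, §1]. For a log smooth pair with rational boundary, a pseudo-effective log canonical divisor birationally has a divisorial Zariski decomposition with semi-ample positive part. This gives the implication in all dimensions. By [BH, Theorem 1.1] it also gives a minimal model of $(B,\Lambda)$, which removes the MMP hypothesis from Theorem A(3). None of our proofs depends on these preprints.

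**Remark 8 (condition (S2) cannot be dropped).** Let $C$ be the elliptic curve with a group automorphism $\sigma$ of order $3$, and let $t\in C$ be a point of order $3$. Let $(\alpha,\beta)\in(\mathbb Z/3)^2$ act on $C^3$ by
$$(x,y,z)\mapsto(\sigma^\alpha x,\ \sigma^\beta y,\ z+(\alpha-\beta)t).$$
Resolve the singular locus of the quotient to obtain $X\to B=\mathbb P^1\times\mathbb P^1$. This fibration satisfies (S1). It has fibres of type ${}_3I_0$ along three lines of each ruling, so $K_B+\Lambda\sim_{\mathbb Q}0$.

However, $X$ is dominated by $S\times C$, where $S=C^2/\langle(\sigma,\sigma)\rangle$. The minimal resolution of $S$ has canonical class $-\frac13$ times the sum of its nine exceptional curves. So $S$ is uniruled, and $\kappa(X)=-\infty$.
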